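\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Complexity and multiplicities: a short proof]
{A short proof of Timashev's theorem\\
on complexity and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\br}{\mathfrak{b}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Timashev proved that multiplicities in the spaces of sections of
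homogeneous line bundles on $G/H$, with $G$ reductive, grow
polynomially in the highest weight, the exponent being the
complexity $c$ of~$G/H$. We give an elementary proof. The upper
bound comes from ordering a Poincar\'e--Birkhoff--Witt basis
suitably, and uses no Schubert varieties, Demazure modules, or
Hilbert functions. It has the explicit form $(1+\|\lambda\|)^c$,
where $\|\lambda\|$ is the largest value of the highest weight
$\lambda$ on a coroot.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over an algebraically closed field $\kk$ of characteristic
zero. Let $X=G/H$ be a homogeneous space of a connected reductive
group~$G$, where $H$ is an arbitrary closed subgroup, and let $B$ be
a Borel subgroup of~$G$. The \emph{complexity} $c(X)$ is the least
codimension of a $B$-orbit in~$X$. Rosenlicht's theorem
\cite[2.3]{PV} says that this number is also the transcendence
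degree of the field $\kk(X)^B$ of invariant rational functions.

Write $\Lambda$ for the character lattice of~$B$ and $\Lambda_+$ for
the set of dominant weights. To $\lambda\in\Lambda_+$ corresponds a
simple $G$-module $V(\lambda)$, and
$\mult_\lambda M=\dim\Hom_G(V(\lambda),M)$ is its multiplicity in a
rational $G$-module~$M$.

The purpose of this note is a short proof of the following result
of Timashev.

\begin{theorem}[{\cite[Thm.\,1]{Tim}}]\label{main}
Put $c=c(X)$, and fix a norm $|\cdot|$ on $\Lambda\otimes\RR$.
\begin{enumerate}
\item\label{upper} There is a constant $C$, depending only on $G$
and on the norm, such that
\[
\mult_\lambda H^0(X,\Ll)\le C|\lambda|^c
\]
for all $G$-line bundles $\Ll$ on $X$ and all nonzero
$\lambda\in\Lambda_+$. For $\lambda=0$ the multiplicity is at
most~$1$.
\item\label{lower} If $0\le d<c$, then no estimate
$\mult_\lambda H^0(X,\Ll)=O(|\lambda|^d)$ holds over all $\Ll$
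and~$\lambda$.
\item\label{qaff} If $X$ is quasiaffine and $0\le d<c$, then even
$\mult_\lambda\kk[X]$ is not $O(|\lambda|^d)$.
\end{enumerate}
\end{theorem}

Thus $c(X)$ is the least nonnegative exponent of growth, the
estimate is uniform in~$H$, and regular functions suffice to detect
the exponent when $X$ is quasiaffine.

The case $c=0$ is due to Vinberg and Kimelfeld \cite{VK}. Akhiezer
and Panyushev \cite{AP} treated $\kk[X]$ for quasiaffine~$X$, under a
finite generation hypothesis and without uniformity in~$H$. See
\cite[2.4]{Pan} and \cite[\S5]{book} for related results. The main
work in \cite{Tim} is the upper bound. Following Brion, a chain of
minimal parabolic subgroups is used there to construct an element of
length $c$ in the Weyl group. Multiplicities are then compared with
the dimension of the corresponding Demazure module, and this
dimension is estimated either by the Demazure character formula or
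through the multigraded coordinate ring of a Schubert variety.

In Section~\ref{bound} we replace these steps by one observation:
\emph{any} $c$ root vectors spanning a complement to $\h+\br$
in~$\g$ provide a small set of generators for the $\h$-module
$V(\lambda)$ (Lemma~\ref{generators}). For $c=0$ this is the
classical argument with $\U(\g)=\U(\h)\U(\br)$. Monomial bases in
which a subalgebra is placed on the left also occur in the work of
Molev and Yakimova \cite[\S1]{MY} and of Gornitskii \cite{Gor} on
branching to regular reductive subalgebras. I have not found them
applied to Theorem~\ref{main}.

Section~\ref{exponent} contains the lower bound and concludes the
proof. The idea of the lower bound is that of \cite{Tim}. We carry it
out without divisors or a linearization theorem, in a way that
covers the quasiaffine case at the same time. No result of
\cite{Tim} is used.

\subsection*{Notation}
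\begin{itemize}
\item Gothic letters denote Lie algebras, and $\U(\cdot)$ is the
universal enveloping algebra.
\item Roots $\alpha$, coroots $\alpha^\vee$, and the Weyl group $W$
refer to a fixed maximal torus of~$B$.
\item We put $\|\lambda\|=\max_\alpha|\langle\lambda,\alpha^\vee\rangle|$,
the maximum being taken over all roots (and $\|\lambda\|=0$ if $G$ is
a torus). This is a $W$-invariant seminorm on $\Lambda\otimes\RR$
with integer values on~$\Lambda$.
\item $v_\lambda\in V(\lambda)$ is a highest weight vector.
\end{itemize}

\section{Uniform bound for multiplicities}\label{bound}

We need two textbook facts. First, the ordered monomials in any
ordered basis of $\g$ span $\U(\g)$; this is the easy half of the
Poincar\'e--Birkhoff--Witt theorem \cite[17.3]{Lie}. Second, the
weights of $V(\lambda)$ lie in the convex hull of~$W\lambda$.

\begin{lemma}\label{generators}
Let $\h\subseteq\g$ be a Lie subalgebra such that the subspace
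$\h+\br$ has codimension $c$ in~$\g$. Then $V(\lambda)$ is generated
as an $\h$-module by at most $(1+\|\lambda\|)^c$ vectors.
\end{lemma}

\begin{proof}
Since $\g$ is spanned by $\br$ and root vectors, some root vectors
$y_1,\dots,y_c$ span a complement to $\h+\br$. Form an ordered basis
of $\g$ by taking a basis of~$\h$, then $y_1,\dots,y_c$, and finally
a basis of a complement to $\h\cap\br$ in~$\br$. Apply the ordered
monomials in this basis to~$v_\lambda$. As
$V(\lambda)=\U(\g)v_\lambda$ and $\br$ preserves the
line~$\kk v_\lambda$, we get
\[
V(\lambda)=\sum_{a_1,\dots,a_c\ge0}
\U(\h)\,y_1^{a_1}\cdots y_c^{a_c}v_\lambda .
\]

Put $m=\|\lambda\|$, and let $\alpha$ be the root of~$y_i$. On the
weights of $V(\lambda)$ the function
$\langle\cdot,\alpha^\vee\rangle$ takes values in $[-m,m]$, and each
application of $y_i$ raises it by~$2$. Hence $y_i^{m+1}$ annihilates
$V(\lambda)$, and only the $(1+m)^c$ terms with all $a_i\le m$ can
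contribute to the sum.
\end{proof}

\begin{lemma}\label{estimate}
For every $G$-line bundle $\Ll$ on $X$ and every
$\lambda\in\Lambda_+$,
\[
\mult_\lambda H^0(X,\Ll)\le(1+\|\lambda\|)^{c(X)}.
\]
\end{lemma}

\begin{proof}
Choose $x\in X$ whose $B$-orbit has codimension $c=c(X)$. We may take
$H$ to be the stabilizer of~$x$. In characteristic zero the tangent
spaces to $X$ and to $Bx$ at $x$ are $\g/\h$ and $(\h+\br)/\h$, so
$\h+\br$ has codimension $c$ in~$\g$.

A $G$-homomorphism $\phi\colon V(\lambda)\to H^0(X,\Ll)$ gives an
$H$-homomorphism $\phi_x\colon v\mapsto\phi(v)(x)$ from $V(\lambda)$
to the one-dimensional fiber~$\Ll_x$. It is determined by~$\phi_x$,
because $\phi(v)(gx)=g\cdot\phi_x(g^{-1}v)$ for all $g\in G$. In
turn, $\phi_x$ commutes with~$\h$, so it is determined by its values
on the generators from Lemma~\ref{generators}. Thus
$\Hom_G(V(\lambda),H^0(X,\Ll))$ embeds linearly in a sum of
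$(1+\|\lambda\|)^c$ copies of~$\Ll_x$.
\end{proof}

\begin{remark}
The intermediate bound of \cite[Lemma~2]{Tim}, by the dimension of a
Demazure module, is finer than Lemma~\ref{estimate}, and we do not
reprove it. Indeed, that module is spanned by vectors
$y_1^{a_1}\cdots y_c^{a_c}v_\lambda$ with the $y_i$ attached to the
negatives of simple roots along a reduced word. Allowing arbitrary
roots is what reduces the choice of the $y_i$ to linear algebra.
\end{remark}

\begin{example}
Lemma~\ref{estimate} is sharp for all values of $c$
and~$\|\lambda\|$. Take $X=G=(\SL_2)^c$, which has complexity
$\dim G/B=c$, and $\lambda=(m,\dots,m)$. Then $\|\lambda\|=m$ and
$\mult_\lambda\kk[G]=\dim V(\lambda)=(1+m)^c$.
\end{example}

\section{Exponent of growth}\label{exponent}

Recall that $H^0(X,\Ll)$ is a rational $G$-module, and that
$\mult_\lambda$ of such a module is the dimension of its
$B$-eigenspace of weight~$\lambda$. Besides Rosenlicht's theorem, we
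use Chevalley's realization of $G/H$ as an orbit in the projective
space of a finite-dimensional $G$-module \cite[11.2, \S12]{LAG}, and
the Lie--Kolchin theorem, by which every nonzero rational $B$-module
contains an eigenvector \cite[17.6]{LAG}.

\begin{lemma}\label{monomials}
Put $c=c(X)$. There are a $G$-line bundle $\Ll$ on $X$ and a weight
$\lambda\in\Lambda_+$ such that
\[
\mult_{n\lambda}H^0(X,\Ll^{\otimes n})\ge\binom{n+c}{c}
\qquad\text{for all }n\ge1.
\]
If $X$ is quasiaffine, one may take $\Ll=\Oo_X$ with its natural
$G$-action.
\end{lemma}

\begin{proof}
If $X$ is quasiaffine, put $\Mm=\Oo_X$. Otherwise, embed $X$ as an
orbit in some $\PP(V)$ and put $\Mm=\Oo(1)|_X$. In both cases $\Mm$
is a $G$-line bundle, and each rational function on $X$ is a ratio of
two sections of a power of~$\Mm$.

By Rosenlicht's theorem there are algebraically independent
$f_1,\dots,f_c\in\kk(X)^B$. Multiplying their denominators, we find a
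power $\Ll$ of $\Mm$ for which the space
\[
\{\sigma\in H^0(X,\Ll)\mid
f_1\sigma,\dots,f_c\sigma\text{ are regular}\}
\]
is nonzero. This space is $B$-stable, so it contains a
$B$-eigenvector~$\sigma$. The weight $\lambda$ of $\sigma$ is
dominant, since $\sigma$ lies in a rational $G$-module. For
$a_0+\dots+a_c=n$, $a_i\ge0$, the products
\[
\sigma^{a_0}(f_1\sigma)^{a_1}\cdots(f_c\sigma)^{a_c}
=f_1^{a_1}\cdots f_c^{a_c}\,\sigma^n
\]
are regular sections of $\Ll^{\otimes n}$ and $B$-eigenvectors of
weight~$n\lambda$. There are $\binom{n+c}{c}$ of them, and they are
linearly independent by the choice of the~$f_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A seminorm on $\Lambda\otimes\RR$ is dominated by a multiple
of~$|\cdot|$, and $|\cdot|$ is bounded away from zero on
$\Lambda\setminus\{0\}$. So there is $K\ge1$, depending only on $G$
and on the norm, with $1+\|\lambda\|\le K|\lambda|$ for all nonzero
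$\lambda\in\Lambda$. Lemma~\ref{estimate} now gives (\ref{upper})
with $C=K^{\dim G}$.

For (\ref{lower}) and (\ref{qaff}), let $0\le d<c$, and take $\Ll$
and $\lambda$ from Lemma~\ref{monomials}, with $\Ll=\Oo_X$ in the
quasiaffine case. Then $\mult_\lambda H^0(X,\Ll)\ge c+1>1$, so
$\lambda\ne0$ by~(\ref{upper}). Finally,
\[
\frac{\mult_{n\lambda}H^0(X,\Ll^{\otimes n})}{|n\lambda|^d}
\ge\frac{n^{c-d}}{c!\,|\lambda|^d}\longrightarrow\infty
\qquad\text{as }n\to\infty. \qedhere
\]
\end{proof}

\end{document}
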